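\documentclass[a4paper,12pt]{amsproc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{indentfirst}
\usepackage{url,hyperref}
\hypersetup{citecolor=blue, linkcolor=blue, colorlinks=true}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Cay}[2]{\mathrm{Cay}(#1,#2)}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A Short Proof that the BCH Family of Storage Codes has Unit Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A storage code on a graph is a code in which the symbol at each vertex is
determined by the symbols at its neighbors. Deng, Huang, Weng and Xiang proved
that the BCH family, a family of storage codes of length $4^m$ on triangle-free
graphs, has rate tending to one. They bounded the rank of the parity-check
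matrix by $O((2+\sqrt2)^m)$, and Zabokritskiy later lowered the base to
$1+\sqrt5$. In this paper, we derive both upper bounds from two elementary
inequalities between the dimensions of column spaces. The same argument shows
that every generalized BCH family has unit rate.
\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Place one bit on each vertex of a simple graph $\Gamma$ with $N$ vertices. A set
of such assignments is a \textit{storage code} on $\Gamma$ if, within this set,
the bit at each vertex is a function of the bits at its neighbors. The notion
is due to Mazumdar \cite{Maz} and to Shanmugam and Dimakis \cite{SD}, and it
also arises from guessing games on graphs \cite{CDR,CM}.

The codes in this paper are of the form $C=\ker H$, where $H=A(\Gamma)+I$ is
viewed over $\F_2$ and $A(\Gamma)$ is the adjacency matrix. Each bit of a
codeword is then the sum of the neighboring bits. The \textit{rate} of $C$ is
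$R(C)=1-\rank(H)/N$, and a family of codes has \textit{unit rate} if its rates
tend to $1$.

Complete graphs give unit rate, because $H$ is then the all-one matrix. High
rates are much harder to reach on triangle-free graphs, where $1/2$ was
conjectured to be the maximum \cite{CM} until counterexamples were found in
\cite{CDR}. Unit rate is now known to be attainable on such graphs, by
constructions of Golovnev and Haviv \cite{GH}, of Barg, Schwartz and Yohananov
\cite{BSY}, and of Huang and Xiang \cite{HX}.

Barg and Z\'emor \cite{BZ} introduced the \textit{BCH family} $\{C_m\}$, which
has length $4^m$ and is defined on the coset graphs of the
double-error-correcting BCH codes. They asked whether it has unit rate. Deng,
Huang, Weng and Xiang \cite[Theorem~2]{DHWX} proved that it does, by showing
that a matrix $D_m$, which differs from the parity-check matrix by the all-one
matrix, satisfies
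\begin{equation}\label{eq:old}
\rank(D_m)\le \frac{1+\sqrt2}{2}\,(2+\sqrt2)^m .
\end{equation}
They write the entries of $D_m$ as values of a polynomial, describe its
monomials by Lucas' theorem, and count these through the runs of ones in binary
expansions.

Recently, Zabokritskiy \cite{Zab} gave two further proofs. The first combines a
bound on Boolean degree, the rank argument of Croot, Lev and Pach \cite{CLP},
and a binomial tail estimate. It covers BCH codes correcting any fixed number
of errors, but its bound $1-R(C_m)\le 2e^{-m/16}$ is too weak to give
\eqref{eq:old}. The second improves \eqref{eq:old} to $2^mF_{m+2}$, where $F_j$
is the $j$th Fibonacci number. It finds the exact rank of the coefficient
matrix of the polynomial from \cite{DHWX}. To do so, it splits that matrix into
blocks by parities of exponents, describes the image $U$ through auxiliary
spaces, and determines the intersection $U\cap xU$. The same paper also proves
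a lower bound of the same order.

In this paper, we prove the Fibonacci upper bound, and with it \eqref{eq:old},
in a few lines. We work directly with matrices over $\F_{2^m}$ and only write
down spanning sets. No monomials are counted, and no coefficient matrix,
intersection or tail estimate is needed. The bound is that of \cite{Zab}, and
our contribution is the proof; Remark~\ref{rem:credit} lists the ingredients it
shares with earlier work. In Section~\ref{sec:general}, we apply the same
argument to all the generalized BCH families of \cite{DHWX}.

\section{The BCH family has rate one}\label{sec:bch}

\subsection{The rank bound}\label{sec:bound}

Let $m\ge1$, $q=2^m$ and $S_m=\{(a,a^3)\mid a\in\F_q\}$. The Cayley graph
$\Gamma_m=\Cay{\F_q^2}{S_m\setminus\{0\}}$ has vertex set $\F_q^2$, and two
distinct vertices are adjacent when their sum lies in $S_m$. The BCH family
consists of the codes $C_m=\ker H_m$, where $H_m=A(\Gamma_m)+I$.

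The entry of $H_m$ in row $(x,b)$ and column $(y,c)$ is $1$ exactly when
$(x+y)^3+b+c=0$. As in \cite{DHWX}, we rename the vertex $(x,b)$ as $(x,u)$,
where $u=b+x^3$. The entry in row $(x,u)$ and column $(y,v)$ is then $1$
exactly when
\[
d:=x^2y+xy^2+u+v
\]
vanishes. Hence $H_m=D_m+J$, where $J$ is the all-one matrix and $D_m$ is the
matrix with entries $d^{\,q-1}$. A binary matrix has the same rank over $\F_2$
as over $\F_q$, so from now on all ranks and dimensions are taken over $\F_q$.

Let $F_1=F_2=1$ and $F_{j+2}=F_{j+1}+F_j$. The next subsection proves the
following theorem.

\begin{theorem}\label{thm:main}
For every $m\ge1$,
\[
\rank(D_m)\le 2^mF_{m+2}\le\frac{1+\sqrt2}{2}\,(2+\sqrt2)^m .
\]
Consequently,
\[
1-R(C_m)\le\frac{1+\sqrt2}{2}\left(\frac{2+\sqrt2}{4}\right)^m+\frac1{4^m},
\]
and the BCH family has unit rate.
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}

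Keep $q$ fixed. For $k\ge0$, let $P_k$ be the symmetric $q^2\times q^2$ matrix
with entries $d^{\,2^k-1}$. Thus $P_0=J$, $P_m=D_m$, and each entry of
$P_{k+1}$ is $d$ times the square of the corresponding entry of $P_k$. We
regard columns as functions of $(x,u)$, and put
\[
V_k=\text{the column space of }P_k,\qquad W_k=V_k+xV_k,\qquad
r_k=\dim V_k,\qquad s_k=\dim W_k .
\]
For a space $V$ of functions, write $V^{(2)}=\{f^2\mid f\in V\}$. Squaring is
an automorphism of $\F_q$, so $V^{(2)}$ is a space of the same dimension as
$V$. Note that $W_k^{(2)}=V_k^{(2)}+x^2V_k^{(2)}$.

\begin{lemma}\label{lem:step}
For every $k\ge0$, we have $r_{k+1}\le 2s_k$ and $s_{k+1}\le 2s_k+2r_k$.
\end{lemma}

\begin{proof}
If $f$ is column $(y,v)$ of $P_k$, then column $(y,v)$ of $P_{k+1}$ is
\begin{equation}\label{eq:column}
(v+yx^2)f^2+(u+y^2x)f^2 .
\end{equation}
Let $M$ be the matrix formed by the first summands. Its columns lie in
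$W_k^{(2)}$, so $\rank(M)\le s_k$. Exchanging $(x,u)$ with $(y,v)$ exchanges
the two summands, so $P_{k+1}=M+M^{\mathsf T}$. Hence $r_{k+1}\le2s_k$.

By \eqref{eq:column}, $V_{k+1}$ lies in the sum of the spaces $gV_k^{(2)}$ with
$g\in\{1,x,x^2,u\}$. So $W_{k+1}$ lies in the sum of those with
$g\in\{1,x,x^2,x^3,u,xu\}$. Pairing $1$ with $x^2$ and $x$ with $x^3$, we get
\[
W_{k+1}\subseteq W_k^{(2)}+xW_k^{(2)}+uV_k^{(2)}+xuV_k^{(2)} .
\]
Hence $s_{k+1}\le2s_k+2r_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $r_0=1$ and $s_0=2$, Lemma~\ref{lem:step} gives, by induction on $k$,
\[
r_k\le2^kF_{k+2},\qquad s_k\le 2^kF_{k+3}.
\]
The case $k=m$ is the first inequality. The second says that
$F_{m+2}\le\frac{1+\sqrt2}{2}\theta^m$ with $\theta=(2+\sqrt2)/2$. This holds
for $m=0,1$, and then for all $m$ because $1+\theta<\theta^2$. The bound on the
rate follows from $\rank(H_m)\le\rank(D_m)+1$.
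\end{proof}

\begin{remark}\label{rem:credit}
The polynomial $d$, and the use of squaring to compare ranks, come from
\cite{DHWX}. The passage from $P_k$ to $P_{k+1}$ and the space $V_k+xV_k$ appear
for coefficient matrices in the proof of \cite[Theorem~5.1]{Zab}, where the
analogue of $r_{k+1}\le2s_k$ is an equality. Splitting a matrix into a part with
small column space and a part with small row space is also the idea of
\cite[Lemma~1]{CLP}. The main simplification is the direct bound on $s_{k+1}$,
which replaces the description of the image and the intersection identity in
\cite{Zab}.
\end{remark}

\begin{remark}
The $q$ columns $(0,v)$ of $D_m$ add up to the all-one vector, so in fact
$\rank(H_m)\le\rank(D_m)\le2^mF_{m+2}$. This is within a factor of $2$ of the
truth, since $\rank(H_m)\ge2^mF_{m+1}$ by \cite[Theorem~5.2]{Zab}. We neither
use nor reprove that lower bound.
\end{remark}

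\subsection{The underlying graphs}

For completeness, we check two known properties of $\Gamma_m$. A triangle would
give nonzero $a,b,c\in\F_q$ with $a+b+c=a^3+b^3+c^3=0$. But $a+b+c=0$ implies
$a^3+b^3+c^3=abc\ne0$. So $\Gamma_m$ is triangle-free.

Adding the points of $S_m$ with first coordinates $a$, $at$ and $a(1+t)$ gives
$(0,a^3(t^2+t))$. The elements $t^2+t$ form the $\F_2$-hyperplane $T$ of
elements of trace zero. For $m\ge3$ there is an $a\ne0$ with $a^3\ne1$, and then
$a^3T$ is a different hyperplane. The additive span of $S_m$ therefore contains
$\{0\}\times\F_q$, and so equals $\F_q^2$. Thus $\Gamma_m$ is connected for
$m\ge3$.

\section{The case of an arbitrary odd exponent}\label{sec:general}

Fix an odd integer $n\ge3$. Replacing $S_m$ by $\{(a,a^n)\mid a\in\F_q\}$ gives
matrices $H_{n,m}$ and codes $C_{n,m}=\ker H_{n,m}$, which form the
\textit{generalized BCH family} with exponent $n$. Whether the graph is
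triangle-free now depends on $n$ and $m$ (see \cite[Section~3]{DHWX}), but this
plays no role in bounding the rank.

In \cite{DHWX}, unit rate is proved for $n=2^r+1$ by a further count of
monomials, and for $n=7,11,13$ by computer. For every $n$, it can be deduced
from \cite[Theorem~3.1]{Zab}, which gives faster convergence than the theorem
below when, for instance, $n=2^r+1$ with $r$ large. We show that the argument
of Lemma~\ref{lem:step} also gives unit rate for every $n$.

\begin{theorem}\label{thm:general}
Let $\ell\ge1$ be an integer with $n\le2^\ell+1$, and let $\lambda\in(1,2)$ be
the solution of $\lambda^{-1}+\lambda^{-2}+\cdots+\lambda^{-\ell-1}=1$. Then
\[
\rank(H_{n,m})\le2^\ell(2\lambda)^m+1\qquad\text{for all } m\ge1 .
\]
In particular, every generalized BCH family has unit rate.
\end{theorem}

\begin{proof}
Rename the vertices by $u=b+x^n$. As in Section~\ref{sec:bound}, the matrix
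$H_{n,m}+J$ has entries $d^{\,q-1}$, where now
\[
d=u+v+\sum_{i=1}^{n-1}\binom ni x^iy^{n-i}.
\]
Define $P_k$ and $V_k$ as before from this $d$. For $0\le j\le\ell$, put
\[
W_{k,j}=\sum_{0\le i<2^j}x^iV_k,\qquad s_{k,j}=\dim W_{k,j},
\]
so that $\rank(H_{n,m}+J)=s_{m,0}$. We claim that
\begin{equation}\label{eq:general}
s_{k+1,0}\le2s_{k,\ell},\qquad
s_{k+1,j}\le2s_{k,\ell}+2s_{k,j-1}\quad(1\le j\le\ell).
\end{equation}

Since $n$ is odd, exactly one of $i$ and $n-i$ is even. Hence
$P_{k+1}=M+M^{\mathsf T}$, where column $(y,v)$ of $M$ is
\[
\Bigl(v+\sum_{i=1}^{(n-1)/2}\binom n{2i}y^{n-2i}x^{2i}\Bigr)f^2
\]
and $f$ is column $(y,v)$ of $P_k$. The columns of $M$ lie in
$W_{k,\ell}^{(2)}$, which proves the first inequality. Next, $V_{k+1}$ lies in
$uV_k^{(2)}+\sum_{0\le i\le2^\ell}x^iV_k^{(2)}$. For $1\le j\le\ell$, it follows
that
\begin{align*}
W_{k+1,j}&\subseteq\sum_{0\le i<2^{\ell+1}}x^iV_k^{(2)}
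              +u\sum_{0\le i<2^j}x^iV_k^{(2)}\\
&=W_{k,\ell}^{(2)}+xW_{k,\ell}^{(2)}+uW_{k,j-1}^{(2)}+xuW_{k,j-1}^{(2)},
\end{align*}
which proves the second.

Let $w_j=\lambda^{-1}+\cdots+\lambda^{-j-1}$. Then $1/2<w_0\le w_j\le w_\ell=1$,
so $s_{0,j}\le2^j\le2^\ell w_j$ for $0\le j\le\ell$. Moreover, $\lambda w_0=1$
and $\lambda w_j=1+w_{j-1}$ for $j\ge1$. By \eqref{eq:general} and induction on
$k$, we obtain $s_{k,j}\le2^\ell(2\lambda)^kw_j$. Taking $k=m$ and $j=0$ gives
the rank bound, and unit rate follows because $2\lambda<4$.
\end{proof}

\end{document}
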